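\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Q{\mathcal Q}
\newcommand\Mea{\mathcal M}
\newcommand\N{\mathrm N}
\newcommand\Nb{\overline{\mathrm N}}
\newcommand\one{\mathtt 1}
\newcommand\ta{\mathtt a}
\newcommand\tb{\mathtt b}
\newcommand\tc{\mathtt c}
\newcommand\uu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\ww{\mathbf w}

\title{Sweeping \emph{vs} shifting:\\
a short proof of Picantin's self-similarity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

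\begin{document}
\maketitle

\begin{abstract}
Picantin proved that a monoid with a finite quadratic normalisation of breadth at most~$(4,3)$ is generated by the Mealy automaton that normalises pairs of letters. We give a short, self-contained proof of this theorem. One induction shows that a word acts as its normal form does. Faithfulness then needs no computation, because a normal word is simply shifted onto a blank tape. The same observation shows in a few lines that the bound on the breadth is necessary.

\medskip\noindent
\textbf{Keywords:} Mealy automaton, automaton monoid, quadratic normalisation, normal form.
\end{abstract}

\section{Introduction}\label{sec-intro}

Finite transducers enter semigroup theory in two ways. In an automatic structure, they multiply normal forms by generators~\cite{Epstein,CRRT}. In a self-similar structure, their states are the generators themselves, acting on words~\cite{Nek,Cain}. We refer to~\cite{DehSurvey} for a survey of the greedy normal forms on which the two viewpoints meet.

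\paragraph*{One automaton, two structures}
Picantin~\cite{Pic} showed that a quadratic normalisation of small breadth gives a faithful self-similar action of its monoid (Theorem~\ref{thm-main} below). He deduced that braid, Garside, and plactic monoids, among others, are automaton monoids. His theorem allows non-cancellative monoids and nontrivial invertible elements.

\paragraph*{Earlier arguments}
The only proof we know is that of~\cite{Pic}, which we describe from its arXiv version. It has two independent halves. The first shows that the relations of the automaton hold in the monoid. It lets two arbitrary words act on a power~$\one^n$ of the unit letter, and follows them through two doubly indexed arrays. The second shows that the relations of the monoid hold in the automaton. It pastes together the diagrams for the two sides of a relation, with twelve auxiliary letters, and runs a simultaneous induction on outputs and states.

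Two other works are close. Dehornoy and Guiraud~\cite{DG} introduced quadratic normalisations and showed how, for this breadth, a domino rule computes normal forms one letter at a time. For solutions of the Yang--Baxter equation, Lebed~\cite[Section~2]{Leb} obtains compatibility with the defining relations by pulling a crossing through a braid diagram. That equation amounts here to a breadth of at most~$(3,3)$, so her argument does not cover the general case.

\paragraph*{Our contribution}
We prove the full theorem without the first half. Once a word is known to act as its normal form does, only normal words have to be told apart. When a normal word acts on~$\one^n$, no rewriting occurs at all: the automaton is a shift register, and it outputs that word (Lemma~\ref{lem-shift}). We also reduce the second half to one displayed line with three auxiliary letters (Proposition~\ref{prop-inv}). Instead of comparing two sides of a relation, we express the action of a pair through the normal form of a three-letter word. The outcome is the formula
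\[
\one^{|\uu|}\cdot\uu=\N(\uu),
\]
whose length-three case turns out to be the hypothesis on the breadth itself (Proposition~\ref{prop-conv}).

The theorem and its converse, the automaton, the test word~$\one^n$, and the choice of an induction on the input length are all due to Picantin. Separating normal forms by letting them act on a trivial word is van der Waerden's device~\cite{vdW}. Read as an algorithm, the above formula is essentially the incremental normalisation of~\cite{DG}. Our proofs invoke no result from these works.

\paragraph*{Organisation}
Section~\ref{sec-prelim} shows the mechanism on sorting. Sections~\ref{sec-mealy} and~\ref{sec-quad} contain the definitions. The proof is in Section~\ref{sec-main}, followed by its consequences. Section~\ref{sec-ex} gives an example and a counterexample.

\section{A preliminary example}\label{sec-prelim}

Order four letters by $\one<\ta<\tb<\tc$. Let a letter act on a word as follows: append it on the right, make one pass of bubble sort from right to left, and erase the leftmost letter. A Mealy automaton can do this, its state being the least letter seen so far. These actions commute, even on unsorted words:
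\[
\ta\tc\ta\xrightarrow{\ \tb\ }\ta\tc\tb\xrightarrow{\ \tc\ }\tb\tc\tc,
\qquad
\ta\tc\ta\xrightarrow{\ \tc\ }\ta\tc\tc\xrightarrow{\ \tb\ }\tb\tc\tc.
\]
Granting commutation, we may assume that the acting letters come in sorted order. Starting from a blank tape, there is then nothing to exchange:
\[
\one\one\one\xrightarrow{\ \ta\ }\one\one\ta
\xrightarrow{\ \tb\ }\one\ta\tb\xrightarrow{\ \tc\ }\ta\tb\tc.
\]
The sorted word can be read off the tape, so $\ta,\tb,\tc$ generate a free commutative monoid. The general proof has the same two steps.

\section{Mealy automata and their monoids}\label{sec-mealy}

We denote the empty word by~$\varepsilon$, and we write tapes so that they are read from right to left.

\begin{definition}\label{def-mealy}
A \emph{Mealy automaton} $(Q,\Sigma,\tau,\sigma)$ has a finite set~$Q$ of states and a finite alphabet~$\Sigma$. On reading $a\in\Sigma$ in the state $q\in Q$, it outputs $\sigma_q(a)\in\Sigma$ and moves to $\tau_a(q)\in Q$. Each state thus acts on~$\Sigma^*$ by
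\[
\varepsilon\cdot q=\varepsilon,
\qquad
(\ww a)\cdot q=\bigl(\ww\cdot\tau_a(q)\bigr)\,\sigma_q(a).
\]
A word $\uu=q_1\cdots q_n\in Q^*$ acts by $\ww\cdot\uu=(\cdots(\ww\cdot q_1)\cdots)\cdot q_n$. The maps $\ww\mapsto\ww\cdot\uu$, composed from left to right, form the \emph{monoid generated} by the automaton.
\end{definition}

Reversing the tape conjugates these maps to the production functions~$\sigma_\uu$ of~\cite{Pic}, so the reading direction does not affect the generated monoid.

\section{Quadratic normalisations}\label{sec-quad}

\begin{definition}[\cite{DG}]\label{def-norm}
A \emph{normalisation} $(\Q,\N)$ consists of a set~$\Q$, always finite here, and a length-preserving map $\N\colon\Q^+\to\Q^+$ that fixes each letter and satisfies
\begin{equation}\tag{N}\label{ax-N}
\N(\uu\,\N(\ww)\,\vv)=\N(\uu\ww\vv)
\qquad(\uu,\vv\in\Q^*,\ \ww\in\Q^+).
\end{equation}
The words fixed by~$\N$ are called \emph{normal}. By~\eqref{ax-N}, every $\N(\ww)$ is normal.

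Let $\Nb_i$ apply~$\N$ to the factor in positions $i,i+1$, and let $\Nb_{i_1\cdots i_k}$ apply $\Nb_{i_1},\ldots,\Nb_{i_k}$ in this order. The normalisation is \emph{quadratic} when
\begin{itemize}
\item[(Q1)] the normal words are those whose length-two factors are all normal, and
\item[(Q2)] each word~$\ww$ can be turned into~$\N(\ww)$ by finitely many steps~$\Nb_i$.
\end{itemize}
\end{definition}

\begin{definition}[\cite{Pic}]\label{def-cond}
The \emph{unit condition} asks for a letter $\one\in\Q$ with
\begin{equation}\tag{U}\label{ax-U}
\N(\one q)=\N(q\one)=\one q\qquad(q\in\Q),
\end{equation}
and the \emph{breadth condition} is
\begin{equation}\tag{B}\label{ax-B}
\N(abc)=\Nb_{121}(abc)\qquad(a,b,c\in\Q).
\end{equation}
Under~\eqref{ax-U}, we say that $(\Q,\N)$ is a normalisation \emph{for} the monoid
\[
S=\bigl\langle\,\Q\ :\ \one=\varepsilon,\ \ \uu=\N(\uu)\text{ for }\uu\in\Q^+\,\bigr\rangle.
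\]
\end{definition}

\begin{remark}
These are the two conditions denoted by pictograms in~\cite{Pic}. The second is stated there as a bound $(4,3)$ on the \emph{breadth}: three-letter words are normalised by at most four alternating steps starting with~$\Nb_2$, and by at most three starting with~$\Nb_1$. As every~$\Nb_i$ fixes normal words, the latter bound is~\eqref{ax-B}, and it implies the former by~\eqref{ax-N}. The relation $\one=\varepsilon$ spells out the convention of~\cite{Pic} that the letter~$\one$ is the unit of~$S$.
\end{remark}

\section{From a quadratic normalisation to a faithful action}\label{sec-main}

Throughout this section, $(\Q,\N)$ is a quadratic normalisation.

\begin{definition}[\cite{Pic}]\label{def-aut}
The Mealy automaton $\Mea=(\Q,\Q,\tau,\sigma)$ is given by $\N(aq)=\tau_a(q)\,\sigma_q(a)$. Its action is therefore
\begin{equation}\label{eq-rec}
(\ww a)\cdot q=(\ww\cdot q')\,a'
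\qquad\text{where }q'a'=\N(aq).
\end{equation}
\end{definition}

In other words, $\ww\cdot q$ results from \emph{sweeping} the word~$\ww q$: normalise its length-two factors in turn from right to left, then erase the leftmost letter, which is the arrival state. On a normal word, a sweep does nothing but erase that letter.

\begin{lemma}\label{lem-shift}
Assume~\eqref{ax-U}. Then $\one$ acts as the identity, and $\one^n\cdot\uu=\uu$ holds for every normal word~$\uu$ of length~$n$.
\end{lemma}

\begin{proof}
As $\N(a\one)=\one a$, the state~$\one$ copies its input and never changes. By~\eqref{ax-U} and~(Q1), every factor of~$\one^n\uu$ is normal. So, starting from~$\one^n$, each successive letter of~$\uu$ is appended without any rewriting, while one leading~$\one$ is erased.
\end{proof}

\begin{proposition}\label{prop-inv}
Assume~\eqref{ax-B}. Then $\ww\cdot\uu=\ww\cdot\N(\uu)$ holds for all $\ww\in\Q^*$ and $\uu\in\Q^+$.
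\end{proposition}

\begin{proof}
By~(Q2), it suffices to treat words $\uu=bc$ of length two. We use induction on the length of the input, the empty input being trivial. Suppose the claim holds on~$\ww$ for all pairs, let $a\in\Q$, and write $\Nb_{12}(abc)=b'c'a'$. Applying~\eqref{eq-rec} twice and then the induction hypothesis gives
\[
(\ww a)\cdot bc=(\ww\cdot b'c')\,a'=\bigl(\ww\cdot\N(b'c')\bigr)\,a'.
\]
By~\eqref{ax-B}, we have $\N(b'c')\,a'=\N(abc)$. Hence $(\ww a)\cdot bc$ depends only on $\ww$ and~$\N(abc)$. By~\eqref{ax-N}, the latter word is unchanged when $bc$ is replaced with~$\N(bc)$.
\end{proof}

\begin{theorem}[Picantin]\label{thm-main}
Let $S$ be a monoid with a quadratic normalisation $(\Q,\N)$ satisfying \eqref{ax-U} and~\eqref{ax-B}. Then $S$ is isomorphic to the monoid generated by~$\Mea$, each $q\in\Q$ corresponding to the action of the state~$q$.
\end{theorem}

\begin{proof}
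By Lemma~\ref{lem-shift} and Proposition~\ref{prop-inv}, the action respects the defining relations of~$S$, so $S$ maps onto the monoid generated by~$\Mea$. The same two statements give
\begin{equation}\label{eq-nf}
\one^n\cdot\uu=\one^n\cdot\N(\uu)=\N(\uu)\qquad(\uu\in\Q^n,\ n\ge1).
\end{equation}
Padding with~$\one$, represent any two elements of~$S$ by words $\uu,\vv$ of the same length~$n\ge 1$. If they act alike, then \eqref{eq-nf} gives $\N(\uu)=\N(\vv)$, so they are equal in~$S$.
\end{proof}

The proof of the theorem is now complete. Three companion results of~\cite{Pic} can be read off Equation~\eqref{eq-nf}. The first is that the breadth condition cannot be weakened.

\begin{proposition}\label{prop-conv}
Assume~\eqref{ax-U}. If every word acts as its normal form does, then \eqref{ax-B} holds.
\end{proposition}

\begin{proof}
The hypothesis and Lemma~\ref{lem-shift} give~\eqref{eq-nf}, so $\one\one\one\cdot abc=\N(abc)$. Since every pair~$\one q$ is normal, the three sweeps are
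\[
\one\one\one\xrightarrow{\ a\ }\one\one a
\xrightarrow{\ b\ }\one\,\N(ab)
\xrightarrow{\ c\ }\Nb_{21}\bigl(\N(ab)\,c\bigr)=\Nb_{121}(abc).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-rf}
Under the hypotheses of Theorem~\ref{thm-main}, the monoid~$S$ is residually finite.
\end{corollary}

\begin{proof}
By~\eqref{eq-nf}, its action on the finite set~$\Q^n$ separates the elements that are products of at most~$n$ generators.
\end{proof}

The last one concerns the dual of~$\Mea$, called the \emph{Thurston transducer} in~\cite{Pic} after~\cite[Chapter~9]{Epstein}. This transducer reads from left to right. On reading~$q$ in the state~$a$, it outputs~$q'$ and moves to~$a'$, where $q'a'=\N(aq)$.

\begin{corollary}\label{cor-dual}
Under the hypotheses of Theorem~\ref{thm-main}, let $\uu\in\Q^n$. Run the Thurston transducer $n$~times from the state~$\one$, first on~$\uu$ and then each time on the previous output. The arrival states are the letters of~$\N(\uu)$, from last to first.
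\end{corollary}

\begin{proof}
If the first run outputs~$\uu'$ and arrives at~$a'$, then applying~\eqref{eq-rec} to each letter of~$\uu$ gives $\one^n\cdot\uu=(\one^{n-1}\cdot\uu')\,a'$. Iterate, and compare with~\eqref{eq-nf}.
\end{proof}

\section{An example and a counterexample}\label{sec-ex}

Both normalisations below come from~\cite{Pic}. They have $\Q=\{\one,\ta,\tb\}$ and satisfy~\eqref{ax-U}, and $\ta\tb$ is their only non-normal pair of letters from~$\{\ta,\tb\}$.

\begin{example}
For the monoid $\langle\,\ta,\tb:\ta\tb=\ta\,\rangle$, take $\N(\ta\tb)=\one\ta$. This normalisation has breadth~$(3,3)$, so Theorem~\ref{thm-main} applies. The sweeps
\[
\one\one\one\xrightarrow{\ \ta\ }\one\one\ta
\xrightarrow{\ \ta\ }\one\ta\ta\xrightarrow{\ \tb\ }\one\ta\ta
\]
end at $\N(\ta\ta\tb)$, as Equation~\eqref{eq-nf} predicts.
\end{example}

\begin{example}
For the bicyclic monoid $\langle\,\ta,\tb:\ta\tb=\varepsilon\,\rangle$, take $\N(\ta\tb)=\one\one$. The same word now gives
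\[
\one\one\one\xrightarrow{\ \ta\ }\one\one\ta
\xrightarrow{\ \ta\ }\one\ta\ta\xrightarrow{\ \tb\ }\one\ta\one,
\]
whereas $\N(\ta\ta\tb)=\one\one\ta=\one\one\one\cdot\ta$. So \eqref{ax-B} fails, and the words $\ta\ta\tb$ and~$\ta$ act differently although they are equal in the monoid.
\end{example}

\end{document}
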